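\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pz}{$\Pi^0_1$\ }
\newcommand{\uhr}[1]{\!\upharpoonright_{#1}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Ann}{Ann}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[section]
\newcommand{\restatedname}{}
\newtheorem*{restatedinner}{\restatedname}
\newenvironment{restated}[1]
  {\renewcommand{\restatedname}{Theorem~\ref{#1}}\begin{restatedinner}}
  {\end{restatedinner}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

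\begin{document}

\title[Prime Spectra of Computable Rings]
{Realizing $\Pi^0_1$ Classes as Prime Spectra of Computable Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every $\Pi^0_1$ class is computably homeomorphic to the class of prime ideals of a computable commutative ring. This settles a problem left open by Friedman, Simpson and Smith in 1985. More generally, we determine the effective content of Hochster's theorem, by characterizing the $\Pi^0_1$ classes which, ordered by inclusion, are computably isomorphic to the spectrum of a computable ring. The main step identifies the c.e.\ presented rings which are the quotient of a computable ring by its nilradical; these include all c.e.\ presented integral domains. We also show that a class with no computable member can only be realized by a ring which has nonzero nilpotents and infinite Krull dimension.
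\end{abstract}

\maketitle

\section{Introduction}

For many existence theorems of countable mathematics, the solutions to a computable instance form a \pz class, that is, the set of paths through a computable binary tree. Each such theorem comes with a converse problem: which \pz classes occur? The answer varies. The prime ideals of computable Boolean algebras give only the \emph{decidable} classes, those whose set of extendible strings is computable. On the other hand, Metakides and Nerode \cite{MN} showed that the orderings of computable fields give all nonempty classes. Cenzer and Remmel \cite{CR} survey the area.

Here we solve the converse problem for the prime ideals of commutative rings. All rings are commutative with identity, all classes are subclasses of~$2^\w$, and we identify elements of $2^\w$ with subsets of~$\w$.

\begin{definition}
A \emph{c.e.\ ring} is a ring whose elements are named by the natural numbers, with repetitions allowed, so that the ring operations are computable on names and equality is a c.e.\ relation. The ring is \emph{computable} if equality is a computable relation.
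\end{definition}

By keeping only least names we recover the usual notion of a computable ring. We identify an ideal with the set of names of its elements. Then the set $\Spec A$ of prime ideals of a c.e.\ ring $A$ is a \pz class, which is nonempty unless $A$ is the zero ring.

In one of the founding papers of reverse mathematics, Friedman, Simpson and Smith \cite{FSS} claimed that every \pz class arises in this way from a computable ring. In their addendum \cite{FSS1} they coded \emph{separating classes}, the classes of sets separating two disjoint c.e.\ sets. That is enough to show that the existence of prime ideals is equivalent to WKL$_0$; see also Simpson \cite[\S IV.6]{S}. The original claim has remained open, as Cholak, Downey, Greenberg and Turetsky record in \cite{CDGT}.

\begin{question}[Friedman, Simpson and Smith]\label{q:FSS}
Is every \pz class in effective one-to-one correspondence with the prime ideals of a computable ring?
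\end{question}

At the least, the correspondence should preserve Turing degree. We will ask for more, namely a \emph{computable homeomorphism}: a bijection which is given in each direction by a Turing functional.

One reason to want the full statement is that separating classes are rather special. For arbitrary classes, the c.e.\ degrees of members are completely understood.

\begin{theorem}[Csima, Downey and Ng \cite{CDN}]\label{thm:CDN}
A nonempty set $\WW$ of c.e.\ degrees is the set of c.e.\ degrees of members of some \pz class if and only if $\WW=\{\deg_T(W_e): e\in C\}$ for a computable set~$C$. The class can be taken to be perfect.
\end{theorem}

In particular, any single c.e.\ degree can occur. In contrast, it was conjectured in \cite{CDGT} that $\mathbf{0}'$ is the only degree which can be the sole c.e.\ degree occurring in an infinite separating class.

\smallskip

Behind Question~\ref{q:FSS} lies a finer problem. Classically, the possible spectra of rings are known.

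\begin{theorem}[Hochster \cite{H}]
A topological space is homeomorphic to the Zariski spectrum of a ring if and only if it is spectral, that is, homeomorphic to the spectrum of a bounded distributive lattice.
\end{theorem}

Other proofs are due to Banaschewski \cite{Ban}, Ershov \cite{E} and Schr\"oer \cite{Sch}. To formulate the effective problem, recall that the Zariski-closed subsets of $\Spec A$ are exactly the subsets which are closed in $2^\w$ and closed upwards in $\Spec A$ under inclusion. By Priestley duality \cite{P}, the same recipe turns any closed subclass of $2^\w$ into a spectral space. The \pz classes give the spectra of the c.e.\ presented bounded distributive lattices. (For effective versions of Stone duality, see \cite{BKS}.) So the following is the appropriate effective notion of homeomorphism for spectra.

\begin{definition}
Two \pz classes $P$ and $Q$ are \emph{isomorphic}, written $P\cong Q$, if there is a computable homeomorphism $h\colon P\to Q$ such that for all $x,y\in P$ we have $x\subseteq y$ if and only if $h(x)\subseteq h(y)$.
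\end{definition}

We can now ask which \pz classes are isomorphic to the spectrum of a computable ring.

\subsection{Our Results}
We answer both questions. The empty class is the spectrum of the zero ring, so we leave it aside. If $k$ is a computable field, then a c.e.\ or computable $k$-algebra is understood to have a computable structure map.

\begin{theorem}\label{thm:main}
Let $P$ be a nonempty \pz class and let $k$ be a computable field. There is a computable $k$-algebra $R$ such that $\Spec R$ is computably homeomorphic to~$P$. Moreover, the prime ideals of $R$ are linearly ordered by inclusion, every zero divisor of $R$ is nilpotent, and $R$ is obtained uniformly from an index for~$P$.
\end{theorem}

So every degree-theoretic phenomenon found in \pz classes is found among the prime ideals of computable rings. For example, Jockusch and Soare \cite{JS} constructed a perfect \pz class whose members are pairwise Turing incomparable. Applying Theorem~\ref{thm:main} to this class, and to the classes of Theorem~\ref{thm:CDN}, gives the following.

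\begin{corollary}
There is a computable ring with continuum many prime ideals, any two of which are Turing incomparable. A nonempty set of c.e.\ degrees is the set of c.e.\ degrees of prime ideals of some computable ring if and only if it is $\{\deg_T(W_e): e\in C\}$ for a computable set~$C$.
\end{corollary}

We turn to Hochster's theorem. In \S\ref{sec:ce} we show that it holds effectively if we only ask for a c.e.\ ring. Recall that a ring is \emph{reduced} if its nilradical, the ideal of nilpotent elements, is zero.

\begin{theorem}\label{thm:ce}
Let $P$ be a nonempty \pz class and let $k$ be a computable field. Then $P\cong\Spec A$ for a reduced c.e.\ $k$-algebra $A$, which is obtained uniformly from an index for~$P$.
\end{theorem}

For computable rings there is an obstruction. A nonempty \pz class always has a member of c.e.\ \emph{degree}, but it may have no c.e.\ member. We will see that every nonzero computable ring has a c.e.\ prime ideal, and indeed has enough of them to approximate its minimal primes in the following sense. Minimality always refers to inclusion.

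\begin{definition}
A \emph{supporting sequence} for a nonempty class $P$ is a sequence $(c_i)_{i\in\w}$ of members of $P$ such that every finite subset of a minimal member of $P$ is contained in some~$c_i$. The class is \emph{effectively supported} if it has a uniformly c.e.\ supporting sequence.
\end{definition}

It turns out that this is the only obstruction. Let $E(P)$ be the collection of finite sets which are disjoint from some member of~$P$.

\begin{theorem}\label{thm:char}
Let $P$ be a nonempty \pz class.
\begin{itemize}
\item[(a)] $P$ is isomorphic to the spectrum of a computable ring if and only if $P$ is effectively supported.
\item[(b)] $P$ is isomorphic to the spectrum of a reduced computable ring if and only if $E(P)$ is computable.
\end{itemize}
In both cases the ring can be taken to be an algebra over any given computable field.
\end{theorem}

The passage from c.e.\ rings to computable ones rests on a theorem of pure computable algebra, proved in \S\ref{sec:nil}. The nilradical $\Nil(R)$ of a computable ring is c.e., and Downey, Lempp and Mileti \cite{DLM} showed that it can be $\Sigma^0_1$-complete. We determine exactly what the quotient $R/\Nil(R)$ can be.

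\begin{theorem}\label{thm:nil}
Let $k$ be $\Z$ or a computable field, and let $A$ be a nonzero reduced c.e.\ $k$-algebra. The following are equivalent:
\begin{itemize}
\item[(i)] $A$ is computably isomorphic to $R/\Nil(R)$ for a computable $k$-algebra $R$;
\item[(ii)] $\Spec A$ is effectively supported.
\end{itemize}
If $A$ is an integral domain then these conditions hold, and we can uniformly find such an $R$ in which every zero divisor is nilpotent.
\end{theorem}

The obvious attempt at Question~\ref{q:FSS} is the Boolean ring of clopen subsets of~$P$. This is a c.e.\ ring whose primes are pairwise incomparable, and it satisfies (ii) only if $P$ is decidable. But the question leaves us free to choose the inclusions between the primes. In \S\ref{sec:real} we go to the other extreme and order $P$ lexicographically. Theorem~\ref{thm:ce} then produces an integral domain, to which Theorem~\ref{thm:nil} applies.

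The resulting rings are far from the familiar ones. Our last result, proved in \S\ref{sec:dim}, shows that this is unavoidable.

\begin{theorem}\label{thm:dim}
The following are equivalent for a nonempty \pz class $P$:
\begin{itemize}
\item[(i)] $P$ has a computable member;
\item[(ii)] $P$ is computably homeomorphic to the spectrum of a computable integral domain of Krull dimension at most~$1$;
\item[(iii)] $P$ is computably homeomorphic to the spectrum of a reduced computable ring;
\item[(iv)] $P$ is computably homeomorphic to the spectrum of a computable ring of finite Krull dimension.
\end{itemize}
\end{theorem}

We use two standard consequences of compactness throughout. Emptiness of a \pz class is a $\Sigma^0_1$ property of its index. Also, a computable injection from a \pz class into $2^\w$ is a computable homeomorphism onto a \pz class.

\section{C.e.\ Rings}\label{sec:ce}

In this section we prove Hochster's theorem for c.e.\ rings. The constructions of \cite{E} and \cite{Sch} are functorial for embeddings of lattices, whereas a c.e.\ presentation also identifies elements as time goes on. We return instead to the ingredients of Hochster's proof \cite{H}: functions into a field, one indeterminate for each subbasic open set, and one valuation for each comparable pair of points. Hochster enlarges a ring of such functions by repeatedly adjoining quotients. We define the ring in a single step, by two conditions which compactness makes $\Sigma^0_1$.

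\begin{restated}{thm:ce}
Let $P$ be a nonempty \pz class and let $k$ be a computable field. Then $P\cong\Spec A$ for a reduced c.e.\ $k$-algebra $A$, which is obtained uniformly from an index for~$P$.
\end{restated}

\begin{proof}
Replacing $k$ by a rational function field over $k$, we may assume that $k$ is infinite. Let $K=k(t_0,t_1,\dots)$. This is a computable field, in which we can effectively put fractions in lowest terms. For $x\subseteq\w$ let
\[
K_x=k(t_n: n\notin x).
\]
For $z\subseteq\w$ and a nonzero polynomial $p$, let $v_z(p)$ be the least total degree, in the variables $t_n$ with $n\in z$, of a monomial occurring in~$p$. Setting $v_z(p/q)=v_z(p)-v_z(q)$ and $v_z(0)=\infty$, we get a valuation $v_z\colon K\to\Z\cup\{\infty\}$. Note that:
\begin{itemize}
\item if $z\subseteq y$ then $v_z(a)=0$ for every nonzero $a\in K_y$; and
\item $v_z(p/q)\le\deg p$ for all $z$ and all nonzero polynomials $p$ and $q$.
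\end{itemize}

\smallskip

{\em Construction:} Let $A$ be the set of locally constant functions $f\colon P\to K$ such that:
\begin{itemize}
\item[(A1)] $f(x)\in K_x$ for all $x\in P$; and
\item[(A2)] $v_{y\setminus x}\big(f(x)-f(y)\big)>0$ for all $x,y\in P$ with $x\subseteq y$.
\end{itemize}
By compactness, each such function takes only finitely many values.

\smallskip

{\em Verification:} Suppose that $x\subseteq y$ are in $P$, and let $\OO$ be the valuation ring of $v=v_{y\setminus x}$. If $f$ satisfies (A1), then $f(y)$ is either zero or a unit of~$\OO$. So (A2) says that $f(x)$ lies in $\OO$ and has the same residue as $f(y)$. It follows that $A$ is a $k$-algebra under the pointwise operations. It is reduced, since $K$ is a field. It also follows that for $f\in A$,
\begin{equation}\label{eq:val}
f(y)\ne0\ \Longrightarrow\ v(f(x))=0,
\qquad\qquad
f(y)=0\ \Longrightarrow\ v(f(x))\ge1.
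\end{equation}

For $f\in A$ let $Z(f)=\{x\in P: f(x)=0\}$. This is a clopen subset of~$P$.

\begin{claim}\label{claim:divide}
If $f,g\in A$ and $Z(f)\subseteq Z(g)$, then some power of $g$ lies in $fA$.
\end{claim}

\begin{proof}
Choose $m\ge1$ greater than the degrees of the numerators of the finitely many nonzero values of~$f$. Let $h(x)=g(x)^m/f(x)$ if $g(x)\ne0$, and let $h(x)=0$ otherwise. Then $h$ is locally constant, it satisfies (A1), and $fh=g^m$.

To check (A2), fix $x\subseteq y$ in $P$, with $v$ and $\OO$ as above. If $g(y)\ne0$, then $f(y)\ne0$. By \eqref{eq:val}, the elements $f(x)$, $f(y)$, $g(x)$ and $g(y)$ are all units of~$\OO$. The first two have the same residue, as do the last two, and hence so do $h(x)$ and~$h(y)$.

If $g(y)=0$, then $h(y)=0$. In this case either $h(x)=0$, or by \eqref{eq:val} and the choice of~$m$,
\[
v(h(x))=m\cdot v(g(x))-v(f(x))\ge m-v(f(x))>0. \qedhere
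\]
\end{proof}

\begin{claim}\label{claim:join}
For all $f,g\in A$ there is some $h\in fA+gA$ with $Z(h)=Z(f)\cap Z(g)$.
\end{claim}

\begin{proof}
Since $k$ is infinite, there is some $\lambda\in k$ different from the finitely many values $-f(x)/g(x)$ with $g(x)\ne0$. Let $h=f+\lambda g$.
\end{proof}

For $x\in P$ let $\pp_x=\{f\in A: f(x)=0\}$. This is a prime ideal, being the kernel of a homomorphism into a field.

\begin{claim}
The map $x\mapsto\pp_x$ is a bijection from $P$ to $\Spec A$, and $x\subseteq y$ if and only if $\pp_x\subseteq\pp_y$.
\end{claim}

\begin{proof}
Let $e_n(x)=t_n$ if $n\notin x$, and $e_n(x)=0$ if $n\in x$. If $x\subseteq y$, then either $e_n(x)=e_n(y)$, or $n\in y\setminus x$ and $e_n(x)-e_n(y)=t_n$. So $e_n\in A$, and
\begin{equation}\label{eq:decode}
n\in x\iff e_n\in\pp_x.
\end{equation}
Hence the map is injective, and $\pp_x\subseteq\pp_y$ implies $x\subseteq y$. Conversely, if $x\subseteq y$ and $f(y)\ne0$, then $f(x)\ne0$ by \eqref{eq:val}; so $\pp_x\subseteq\pp_y$.

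Now let $\qq$ be a prime ideal of~$A$. Consider the clopen sets $Z(f)$ for $f\in\qq$, and $P\setminus Z(g)$ for $g\notin\qq$. If $x$ lies in all of them then $\qq=\pp_x$, so suppose that their intersection is empty. By compactness, there are $f_1,\dots,f_r\in\qq$ and $g_1,\dots,g_s\notin\qq$ with
\[
Z(f_1)\cap\dots\cap Z(f_r)\subseteq Z(g_1)\cup\dots\cup Z(g_s).
\]
By Claim~\ref{claim:join}, the left side is $Z(f)$ for some $f\in\qq$. The right side is $Z(g)$, where $g=g_1\cdots g_s\notin\qq$. By Claim~\ref{claim:divide}, a power of $g$ lies in $fA\subseteq\qq$. This is a contradiction.
\end{proof}

\begin{claim}
$A$ is a c.e.\ $k$-algebra, and $x\mapsto\pp_x$ is a computable homeomorphism.
\end{claim}

\begin{proof}
A \emph{code} is a function $c$ from the binary strings of some length $n$ to~$K$. It defines the function $f_c(x)=c(x\uhr{n})$ on~$P$. Every locally constant function on $P$ has a code.

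Only finitely many variables occur in the values of~$c$. So whether $c(x\uhr{n})\in K_x$ is effectively determined by finitely many bits of $x$, and $v_{y\setminus x}\big(c(x\uhr{n})-c(y\uhr{n})\big)$ is effectively determined by finitely many bits of $x$ and~$y$. Also, $x\subseteq y$ is a $\Pi^0_1$ relation. Therefore the points of $P$ at which $f_c$ violates (A1) form a \pz class, as do the pairs at which it violates (A2), uniformly in~$c$. It follows that the set of codes $c$ with $f_c\in A$ is c.e. We name the elements of $A$ using an enumeration of this set.

Codes for sums, negatives, products and constants can be computed. They belong to our c.e.\ set, so we can find their names. The relation $f_c=f_d$ is c.e., as it says that the \pz class $\{x\in P: f_c(x)\ne f_d(x)\}$ is empty. So $A$ is a c.e.\ $k$-algebra.

Finally, $x$ computes $\pp_x$ by evaluating codes, and $\pp_x$ computes $x$ by \eqref{eq:decode}.
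\end{proof}

Every step was uniform in an index for $P$, and the theorem follows.
\end{proof}

\section{Adding Nilpotents}\label{sec:nil}

In this section we describe the quotients of computable rings by their nilradicals. Note that for a c.e.\ ring $R$, the quotient $R/\Nil(R)$ is a c.e.\ ring with the same names and the same spectrum. We begin with the obstruction. The argument is an effective version of the familiar proof that a maximal annihilator is prime.

\begin{proposition}\label{prop:support}
If $R$ is a nonzero computable ring, then $\Spec R$ is effectively supported. In particular, $R$ has a c.e.\ prime ideal.
\end{proposition}

\begin{proof}
Fix a computable list $(a_s,b_s)_{s\in\w}$ in which every pair of elements of $R$ occurs infinitely often. Given a nonzero $g\in R$, let $g_0=g$ and
\[
g_{s+1}=
\begin{cases}
g_sa_s & \text{if $g_sa_s\ne0$ and $g_sa_sb_s=0$;}\\
g_s & \text{otherwise.}
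\end{cases}
\]
Each $g_s$ is nonzero and divides $g_{s+1}$. So the annihilators $\Ann(g_s)$ form an increasing chain of proper ideals. Their union $\pp_g$ is a proper ideal, c.e.\ uniformly in~$g$. If $ab\in\pp_g$, choose $s$ with $(a_s,b_s)=(a,b)$ and $g_sab=0$. Then $g_sa=0$ or $g_{s+1}b=0$. Hence $\pp_g$ is prime.

We can effectively list the nonzero $g\in R$, so it remains to show that the ideals $\pp_g$ support $\Spec R$. Let $F$ be a finite subset of a minimal prime~$\mm$. The localization $R_\mm$ has only one prime ideal, so every element of $F$ is nilpotent in~$R_\mm$. Thus there are $g\notin\mm$ and $n$ such that $ga^n=0$ for all $a\in F$. Then $g\ne0$, and $a^n\in\Ann(g)\subseteq\pp_g$ for all $a\in F$. So $F\subseteq\pp_g$.
\end{proof}

For the converse we need some computational algebra. Let $k$ be $\Z$ or a computable field, let $S=k[z_0,z_1,\dots]$, and let $S_n=k[z_0,\dots,z_{n-1}]$. For an ideal $J$ and an element $f$, write $(J:f)=\{u: uf\in J\}$.

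Given finitely many elements of $S_n$, one can compute a finite set of generators for the module of linear relations among them \cite[Chapters 3 and 4]{AL}. So from $f\in S_n$ and generators for an ideal $J'$ of $S_n$, we can compute generators for the ideal $(J':f)$ of~$S_n$. Viewing $S$ as a polynomial ring over $S_n$ and comparing coefficients, we see that
\begin{equation}\label{eq:colon}
(J'S:f)=(J':f)S.
\end{equation}
Hence if $J$ is a finitely generated ideal of $S$ and $f\in S$, then $(J:f)$ is finitely generated, and we can compute generators for it from $f$ and generators for~$J$.

We also use Krull's intersection theorem \cite[Chapter 10]{AM}: if $B$ is a Noetherian local ring and $g$ lies in its maximal ideal, then $\bigcap_m g^mB=0$.

\begin{restated}{thm:nil}
Let $k$ be $\Z$ or a computable field, and let $A$ be a nonzero reduced c.e.\ $k$-algebra. The following are equivalent:
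\begin{itemize}
\item[(i)] $A$ is computably isomorphic to $R/\Nil(R)$ for a computable $k$-algebra $R$;
\item[(ii)] $\Spec A$ is effectively supported.
\end{itemize}
If $A$ is an integral domain then these conditions hold, and we can uniformly find such an $R$ in which every zero divisor is nilpotent.
\end{restated}

\begin{proof}
If (i) holds, then the supporting sequence given by Proposition~\ref{prop:support} maps to a uniformly c.e.\ supporting sequence for $\Spec A$.

Suppose that (ii) holds. Sending $z_n$ to the element named by $n$, we identify $A$ with $S/I$, where $I$ is a proper c.e.\ radical ideal. The supporting sequence pulls back to a uniformly c.e.\ sequence $(\pp_i)_{i\in\w}$ of prime ideals of $S$ containing~$I$. Every finite subset of a prime minimal over $I$ is contained in some~$\pp_i$.

We build an ideal $J\subseteq I$ meeting the following requirements, for all $g\in I$ and $h\in S$:
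\begin{itemize}
\item[$P_g$:] Some power of $g$ lies in $J$.
\item[$D_h$:] At some stage we decide whether $h\in J$.
\end{itemize}
Then $R=S/J$ is a computable $k$-algebra and $\Nil(R)=I/J$, as required.

The idea of imposing a high power of a relation that is enumerated late comes from the coding of separating classes in \cite{FSS1}. Here the relations are arbitrary, and we must make sure that some power is always compatible with our earlier decisions. For this purpose, when we decide that $f\notin J$, we promise more: that $f$ will remain nonzero in the localization of $S/J$ at some~$\pp_i$.

A \emph{condition} is a pair $(L,N)$, where $L\subseteq I$ is an ideal of $S$ given by a finite list of generators, $N$ is a finite subset of $S\times\w$, and
\[
(L:f)\subseteq\pp_i\qquad\text{for all }(f,i)\in N.
\]
We can compute finitely many generators for each $(L:f)$, and the ideals $I$ and $\pp_i$ are uniformly c.e. So the set of conditions is c.e. Also, if $(L,N)$ is a condition and $(f,i)\in N$, then $f\notin L$, because $1\notin\pp_i$.

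\smallskip

{\em Strategy for $P_g$:} Given a condition $(L,N)$, search for an $m\ge1$ such that $(L+g^mS,N)$ is a condition, and pass to that condition.

\smallskip

{\em Strategy for $D_h$:} Given a condition $(L,N)$, search until one of the following is seen to hold:
\begin{enumerate}
\item for some $i$, the pair $(L,N\cup\{(h,i)\})$ is a condition; or
\item the pair $(L+hS,N)$ is a condition.
\end{enumerate}
Pass to the condition which was found. Declare that $h\notin J$ in the first case, and that $h\in J$ in the second.

\smallskip

{\em Construction:} Using an enumeration of $I$, list the requirements effectively. Start with $(L_0,N_0)=(0,\emptyset)$. At stage $s$, apply the strategy for the $s$th requirement to $(L_s,N_s)$, obtaining $(L_{s+1},N_{s+1})$. Let $J=\bigcup_sL_s$.

\smallskip

{\em Verification:} We must show that the searches terminate. Fix a condition $(L,N)$.

\begin{claim}
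If $g\in I$, then $(L+g^mS,N)$ is a condition for all sufficiently large~$m$.
\end{claim}

\begin{proof}
Certainly $L+g^mS\subseteq I$. As $N$ is finite, it suffices to consider a single $(f,i)\in N$. Choose $n$ such that $f$, $g$ and the generators of $L$ lie in~$S_n$. Let $L'$ be the ideal of $S_n$ with the same generators as $L$, and let $\qq=\pp_i\cap S_n$. Since $I\subseteq\pp_i$, the prime $\qq$ contains both $L'$ and~$g$. So
\[
B=(S_n/L')_\qq
\]
is a Noetherian local ring whose maximal ideal contains the image of~$g$. Since $(L':f)\subseteq\qq$, the image of $f$ in $B$ is nonzero. By Krull's intersection theorem, this image is not in $g^mB$ once $m$ is large enough. For such $m$, there is no $u\in S_n\setminus\qq$ with $uf\in L'+g^mS_n$. That is, $(L'+g^mS_n:f)\subseteq\qq$. By \eqref{eq:colon}, we have $(L+g^mS:f)\subseteq\pp_i$.
\end{proof}

\begin{claim}
For every $h\in S$, at least one of \textup{(1)} and \textup{(2)} holds.
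\end{claim}

\begin{proof}
Suppose that (1) fails, so that $(L:h)$ is contained in no~$\pp_i$.

We first show that $h\in I$. If not, then since $I$ is radical, there is a prime $\mm$ minimal over $I$ with $h\notin\mm$. As $h\cdot(L:h)\subseteq L\subseteq\mm$, we have $(L:h)\subseteq\mm$. But $(L:h)$ has a finite set of generators, and this set is contained in some~$\pp_i$. This contradicts our assumption. So $L+hS\subseteq I$.

Now fix $(f,i)\in N$, and choose $u\in(L:h)\setminus\pp_i$. If $af\in L+hS$, then $uaf\in L$. So $ua\in(L:f)\subseteq\pp_i$, and hence $a\in\pp_i$. This shows that $(L+hS:f)\subseteq\pp_i$. Thus (2) holds.
\end{proof}

So the construction never stalls, and each $P_g$ is met. Both $L_s$ and $N_s$ increase with~$s$. If we declare that $h\notin J$, then some pair $(h,i)$ lies in $N_s$ for all later $s$, and so $h$ lies in no~$L_s$. Hence our declarations are correct, and $J$ is computable. This proves~(i).

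Finally, suppose that $A$ is an integral domain. Then the zero ideal is its only minimal prime, and is c.e. So (ii) holds, and we can run the construction, uniformly in $A$, with $\pp_i=I$ for all~$i$. Suppose that $ab\in J$ and $a\notin J$. For large $s$ we have $ab\in L_s$ and $(a,i)\in N_s$ for some~$i$. Then $b\in(L_s:a)\subseteq I$, so $b$ is nilpotent in~$R$.
\end{proof}

\section{Realizing Classes}\label{sec:real}

We can now answer Question~\ref{q:FSS}.

\begin{restated}{thm:main}
Let $P$ be a nonempty \pz class and let $k$ be a computable field. There is a computable $k$-algebra $R$ such that $\Spec R$ is computably homeomorphic to~$P$. Moreover, the prime ideals of $R$ are linearly ordered by inclusion, every zero divisor of $R$ is nilpotent, and $R$ is obtained uniformly from an index for~$P$.
\end{restated}

\begin{proof}
Identify binary strings with natural numbers. For $x\in2^\w$ let
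\[
\Lambda(x)=\{\sigma\in2^{<\w}:\ \sigma\text{ lexicographically precedes }x\uhr{|\sigma|}\}.
\]
The map $\Lambda$ is computable. If $x$ lexicographically precedes $y$, then $\Lambda(x)\subseteq\Lambda(y)$. The inclusion is proper, as all sufficiently long initial segments of $x$ lie in $\Lambda(y)\setminus\Lambda(x)$. So $Q=\Lambda[P]$ is a \pz class which is computably homeomorphic to $P$ and linearly ordered by inclusion. It has a least member, the image of the leftmost member of~$P$.

By Theorem~\ref{thm:ce}, we have $Q\cong\Spec A$ for a reduced c.e.\ $k$-algebra~$A$. Thus $A$ has a least prime ideal. This ideal is the intersection of all the primes, which is zero. So $A$ is an integral domain. By Theorem~\ref{thm:nil}, there is a computable $k$-algebra $R$, in which every zero divisor is nilpotent, such that $R/\Nil(R)$ is computably isomorphic to~$A$. Then $\Spec R\cong\Spec A\cong Q$. All of the steps are uniform.
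\end{proof}

For the full characterization, we need to know that its conditions do not depend on how a class is presented.

\begin{proposition}\label{prop:invariant}
Let $P\cong Q$ be nonempty \pz classes. If $P$ is effectively supported, then so is~$Q$. If $E(P)$ is computable, then so is $E(Q)$.
\end{proposition}

\begin{proof}
Let $h\colon P\to Q$ be an isomorphism. For finite sets $F$ and $G$, write:
\begin{itemize}
\item $F\vdash^+G$ if for all $y\in P$, $F\subseteq y$ implies $G\subseteq h(y)$; and
\item $F\vdash^-G$ if for all $y\in P$, $F\cap y=\emptyset$ implies $G\cap h(y)=\emptyset$.
\end{itemize}
Each of these says that a \pz class is empty, so both relations are c.e. For $x\in P$ and finite $G$ we have:
\begin{align}
G\subseteq h(x)&\iff F\vdash^+G\text{ for some finite }F\subseteq x;\label{eq:plus}\\
G\cap h(x)=\emptyset&\iff F\vdash^-G\text{ for some finite }F\subseteq\w\setminus x.\label{eq:minus}
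\end{align}
The implications from right to left are immediate. Suppose that $G\subseteq h(x)$. Every $y\in P$ with $x\subseteq y$ has $G\subseteq h(y)$. So the closed sets
\[
\{y\in P: F\subseteq y\text{ and }G\not\subseteq h(y)\},
\]
for finite $F\subseteq x$, have empty intersection. They are directed downwards, so one of them is empty. This proves \eqref{eq:plus}. The proof of \eqref{eq:minus} is the same, using the $y\in P$ with $y\subseteq x$.

Let $(c_i)$ be a uniformly c.e.\ supporting sequence for~$P$. By \eqref{eq:plus}, the sets $h(c_i)$ are uniformly c.e. A minimal member of $Q$ has the form $h(x)$ with $x$ minimal in~$P$. Given a finite $G\subseteq h(x)$, choose a finite $F\subseteq x$ with $F\vdash^+G$, and then $i$ with $F\subseteq c_i$. Then $G\subseteq h(c_i)$. So $(h(c_i))$ supports~$Q$.

By \eqref{eq:minus}, $G\in E(Q)$ if and only if $F\vdash^-G$ for some $F\in E(P)$. So if $E(P)$ is computable then $E(Q)$ is c.e. It is always co-c.e., by compactness.
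\end{proof}

\begin{restated}{thm:char}
Let $P$ be a nonempty \pz class.
\begin{itemize}
\item[(a)] $P$ is isomorphic to the spectrum of a computable ring if and only if $P$ is effectively supported.
\item[(b)] $P$ is isomorphic to the spectrum of a reduced computable ring if and only if $E(P)$ is computable.
\end{itemize}
In both cases the ring can be taken to be an algebra over any given computable field.
\end{restated}

\begin{proof}
Fix a computable field~$k$. By Theorem~\ref{thm:ce}, fix a reduced c.e.\ $k$-algebra $A$ with $P\cong\Spec A$.

If $P$ is isomorphic to the spectrum of a computable ring, then it is effectively supported by Propositions~\ref{prop:support} and~\ref{prop:invariant}. Conversely, if $P$ is effectively supported, then so is $\Spec A$. Theorem~\ref{thm:nil} then gives a computable $k$-algebra $R$ with $\Spec R\cong\Spec A\cong P$. This proves~(a).

In a reduced c.e.\ ring $B$, a finite set is disjoint from some prime ideal if and only if the product of its elements is nonzero. So $E(\Spec B)$ is computable if and only if $B$ is a computable ring. By Proposition~\ref{prop:invariant}, it follows that if $P\cong\Spec B$ with $B$ reduced and computable, then $E(P)$ is computable. It also follows that if $E(P)$ is computable, then $A$ itself is a computable ring. This proves~(b).
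\end{proof}

We give two illustrations. First, for a nonempty \pz class $P$, consider the antichain $\{x\oplus\overline{x}: x\in P\}$. All of its members are minimal, and a uniformly c.e.\ supporting sequence for it amounts to a uniformly computable dense sequence in~$P$. Such a sequence exists exactly when $P$ is decidable. So Hochster's theorem does fail for computable rings, and it can fail even if all points of the space are computable.

Second, a single extra point always removes the obstruction. Write $x+1$ for $\{n+1:n\in x\}$. The class $\{\emptyset\}\cup\{\{0\}\cup(x+1): x\in P\}$ is $P$ with a new least member. By part~(b), it is isomorphic to the spectrum of a computable integral domain. The class $\{\w\}\cup\{x+1: x\in P\}$ is $P$ with a new greatest member. By part~(a), it is isomorphic to the spectrum of a computable local ring. This settles the corresponding problems for maximal ideals and for minimal primes.

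\begin{corollary}
Let $P$ be a nonempty \pz class. The class of maximal members of $P$ is computably homeomorphic to the class of maximal ideals of a computable integral domain. The class of minimal members of $P$ is computably homeomorphic to the class of minimal prime ideals of a computable local ring.
\end{corollary}

\section{Finite Dimension}\label{sec:dim}

In this section we show that the nilpotents and the long chains of primes in Theorem~\ref{thm:main} are both needed. The next proposition uses the boundary monoid from the description of Krull dimension by Coquand, Lombardi and Roy \cite{CLR}.

\begin{proposition}\label{prop:finitedim}
Every c.e.\ integral domain of finite Krull dimension is a computable ring.
\end{proposition}

\begin{proof}
We argue by induction on the dimension $d$ of the domain~$A$. If $d=0$ then $A$ is a field. In this case $a\ne0$ if and only if $ab=1$ for some $b$, so inequality is c.e.

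If $d>0$, fix a nonzero $f\in A$ which is not a unit, and let
\[
T=\{f^n(1+af): n\in\w,\ a\in A\}.
\]
This set contains $1$ and is closed under multiplication. It does not contain~$0$, by the choice of $f$ and because $A$ is a domain. So $T^{-1}A$ is a c.e.\ integral domain, with equality given by cross-multiplication, and $A$ embeds into it computably.

Every maximal ideal $\mm$ of $A$ meets $T$: either $f\in\mm$, or $f$ is invertible modulo $\mm$ and so $1+af\in\mm$ for some~$a$. Thus the primes of $T^{-1}A$ correspond to primes of $A$ which are not maximal, and $T^{-1}A$ has dimension less than~$d$. By induction, equality is computable in $T^{-1}A$, and hence in~$A$.
\end{proof}

\begin{restated}{thm:dim}
The following are equivalent for a nonempty \pz class $P$:
\begin{itemize}
\item[(i)] $P$ has a computable member;
\item[(ii)] $P$ is computably homeomorphic to the spectrum of a computable integral domain of Krull dimension at most~$1$;
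\item[(iii)] $P$ is computably homeomorphic to the spectrum of a reduced computable ring;
\item[(iv)] $P$ is computably homeomorphic to the spectrum of a computable ring of finite Krull dimension.
\end{itemize}
\end{restated}

\begin{proof}
Suppose that $x_0\in P$ is computable. For $x\in P$, let $M(x)$ be the set of initial segments of $x$ which are not initial segments of~$x_0$. Then $M$ is computable and $M(x_0)=\emptyset$. If $x\ne x_0$ and $y\ne x$, then all sufficiently long initial segments of $x$ lie in $M(x)\setminus M(y)$. So $Q=M[P]$ is a \pz class, computably homeomorphic to $P$, which consists of $\emptyset$ and an antichain of nonempty sets. Every finite set lies in $E(Q)$. By Theorem~\ref{thm:char}(b), $Q$ is isomorphic to the spectrum of a reduced computable ring. This ring has a least prime, so it is an integral domain, and it has no chain of three primes. Thus (i) implies~(ii).

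Clearly (ii) implies both (iii) and (iv). It remains to show that a nonzero computable ring $R$ has a computable prime ideal if it is reduced or has finite dimension.

Suppose that $R$ is reduced, so that $E=E(\Spec R)$ is computable. Let $F_0=\emptyset$. Let $F_{n+1}=F_n\cup\{n\}$ if this set is in $E$, and let $F_{n+1}=F_n$ otherwise. The union $F=\bigcup_nF_n$ is computable. By compactness, some prime $\pp$ is disjoint from~$F$. If $n\notin\pp$, then $\pp$ witnesses that $F_n\cup\{n\}\in E$, so $n\in F$. Hence $\pp=\w\setminus F$ is computable.

Suppose instead that $R$ has finite dimension. By Proposition~\ref{prop:support}, it has a c.e.\ prime ideal~$\pp$. Then $R/\pp$ is a c.e.\ integral domain of finite dimension. By Proposition~\ref{prop:finitedim}, equality in $R/\pp$ is computable, which says that $\pp$ is computable.
\end{proof}

\end{document}
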